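# Low-rank decompositions of quantum states under many expectation constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weis and Shirokov proved that a quantum state with finite expected values of two positive operators is a continuous mixture of pure states with the same expected values. We treat any number $\ell$ of operators, any rank $r$, and countable mixtures. The optimal relative error $\varepsilon$ in the expected values vanishes exactly when $\ell<r^2+2r$. For all $\ell\ge r^2$ it satisfies
$$r\big(\varepsilon-\log(1+\varepsilon)\big)=L+O(\log(L+2)),\qquad L=\log(\ell/r^2).$$
For pure states and $2\le\ell\le7$, the optimal factor by which the expected values may have to increase is exactly $1+\cos(\pi/\ell)$. We answer two questions of Weis and Shirokov and determine the leading constant in Jain's recent rank-reduction bound.

## 1. Introduction

Let $H_1,\dots,H_\ell$ be positive self-adjoint operators, possibly unbounded, on a separable complex Hilbert space. For a state $\rho=\sum_n w_ne_ne_n^*$, put $\operatorname{Tr}H_k\rho=\sum_nw_n\|H_k^{1/2}e_n\|^2$. We always assume
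$$E_k:=\operatorname{Tr}H_k\rho<\infty .$$
A *decomposition* of $\rho$ is a finite or countable convex combination $\rho=\sum_jp_j\sigma_j$ of states, with $p_j>0$.

Let $\varepsilon(\ell,r)$ be the least $\epsilon\geq 0$ such that, for all Hilbert spaces, operators and states as above, there is a decomposition with
$$\operatorname{rank}\sigma_j\le r,\qquad |\operatorname{Tr}H_k\sigma_j-E_k|\le\epsilon E_k\quad\text{for all }j,k. \tag{1}$$
Define $\varepsilon^+(\ell,r)\le\varepsilon(\ell,r)$ in the same way, with the second condition weakened to $\operatorname{Tr}H_k\sigma_j\le(1+\epsilon)E_k$. We show below that both minima exist.

### Previous results

**Exact constraints.** Weis and Shirokov [1] proved that for $\ell\le2$ every state is the barycenter of a Borel measure on pure states that almost surely have the same expected values. They showed that this fails for three operators. In Section 5 of [1] they asked:

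1. When can the decomposition be taken countable?
2. Can a state of three or more parties always be decomposed into pure states with the same marginal energies?

The bound $\sqrt{\ell+1}$ for the rank of an *extreme point* of the constrained set is the complex form of the Barvinok–Pataki bound [2, 3]. See [4, 5] for the quantum and infinite-dimensional settings, and [6] for general convex sets.

**Approximate constraints.** The known results concern a single low-rank matrix. Random rounding gives relative error $O(\sqrt{(\log\ell)/r})$ when $r\gtrsim\log\ell$ [7]. In rank one, a loss of order $\log\ell$ appears in the work of Nemirovski, Roos and Terlaky [8].

The strongest result I know is due to Jain [9], who resolved the Larsen–Nelson conjecture on the Johnson–Lindenstrauss lemma in 2026. His rank-halving theorem, iterated, preserves the squared lengths of $\ell$ vectors under a linear map into $\mathbb R^m$ with relative error
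$$C\sqrt{\log(2+\ell/m^2)/m}, \tag{2}$$
where $C$ is a large absolute constant.

### New results

**Theorem A (exact decompositions).** Let $q=\lfloor\sqrt{\ell+1}\rfloor$.

1. Every state has a decomposition into states of rank at most $q$ with exactly the same $\ell$ expected values.
2. Suppose the Hilbert space is an $\ell$-fold tensor product, and each $H_k$ acts only on the $k$-th factor and is not a multiple of the identity. Then some state of rank $q$ has finite expected values that are shared by no other state supported in its range.

Consequently, $\varepsilon(\ell,r)=0\iff\varepsilon^+(\ell,r)=0\iff\ell<r^2+2r$.

So the answer to the first question is "always". The answer to the second is "no", for every choice of three or more non-scalar local Hamiltonians. Theorem A is elementary. The main result describes what happens beyond its threshold. Put
$$\phi(x)=x-\log(1+x).$$

**Theorem B (sharp law).** There is an absolute constant $C$ such that for all $r\ge1$ and $\ell\ge r^2$, with $L=\log(\ell/r^2)$,
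$$L-C\log(L+2)\ \le\ r\phi\big(\varepsilon^+(\ell,r)\big)\ \le\ r\phi\big(\varepsilon(\ell,r)\big)\ \le\ L+C\log(L+2).$$

In particular, $\varepsilon(\ell,1)=\log\ell+O(\log\log\ell)$. If $L\to\infty$ and $L/r\to0$, then $\varepsilon(\ell,r)\sim\sqrt{2L/r}$. For bounded $L$, the theorem gives only $\varepsilon=O(r^{-1/2})$.

**Theorem C (exact constants).** For $2\le\ell\le7$ we have $\varepsilon^+(\ell,1)=\cos(\pi/\ell)$.

The constants $\varepsilon$ and $\varepsilon^+$ do not change if only marginal energies are allowed (Remark 3). For example, every tripartite state with finite marginal energies is a countable mixture of pure states whose marginal energies are at most $3/2$ times its own, and $3/2$ is optimal.

We also determine the leading constant in (2).

**Corollary D.** Let $\delta(\ell,m)$ be the infimum of the numbers $\delta$ with the following property: for any $\ell$ unit vectors $u_k$ in a real Euclidean space, some linear map $F$ into $\mathbb R^m$ satisfies $|\|Fu_k\|^2-1|\le\delta$ for all $k$. If $\ell/m^2\to\infty$ and $\log(\ell/m^2)=o(m)$, then
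$$\delta(\ell,m)=(2+o(1))\sqrt{\log(\ell/m^2)/m}.$$

The main new tool is Lemma 7, which runs a constrained Gaussian walk on a rectangular *factor* of the desired matrix. The constraints leave a positive remainder of small trace. A coarse bound of type (2) is then needed only for this remainder, so its constant does not affect the leading term.

### Notation and quoted facts

Logarithms are natural, and $\|\cdot\|_F$ is the Frobenius norm. A density matrix $A$ satisfies $\|A\|_F\le1$ and $A^2\le A$. Besides textbook convexity and martingale theory, we use three facts.

**(F1)** (Bonami; see [10, §9.1].) A real polynomial $Q$ of degree at most two in independent uniform signs satisfies $\mathbb EQ^4\le81(\mathbb EQ^2)^2$.

**(F2)** (Grünbaum's inequality; see [11, §5].) If a real random variable $X$ is constant or has a log-concave density, then $\mathbb P(X\ge\mathbb EX)$ and $\mathbb P(X\le\mathbb EX)$ are at least $1/e$. This covers Gamma variables of shape at least one and linear functions of a uniform point in a simplex.

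**(F3)** (The Haussler–Welzl net theorem; see [12, §10.2].) Let $\mu$ be a Borel probability measure on $\mathbb R^N$ and $0<p\le1/2$. There are $O(Np^{-1}\log(1/p))$ points in the support of $\mu$ such that every closed half-space of measure at least $p$ contains one of them. The implied constant is absolute.

## 2. Reduction to matrices and proof of Theorem A

The first lemma is a discrete relative of the integral representation of von Weizsäcker and Winkler [13].

**Lemma 1.** Every state has a decomposition into finite-rank states with the same expected values.

*Proof.* Take a spectral decomposition $\rho=\sum_n\lambda_ne_ne_n^*$ with $\lambda_n>0$, and put
$$v_n=\big(\|H_k^{1/2}e_n\|^2-E_k\big)_{k\le\ell}\in\mathbb R^\ell.$$
Call a sequence $w\ge0$ *balanced* if $\sum w_n(1+|v_n|)<\infty$ and $\sum w_nv_n=0$. The sequence $\lambda$ is balanced.

We claim that for every balanced $w$ and every $N$ there is a finitely supported balanced $u\le w$ with $u_n\ge w_n/4$ for $n\le N$.

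Choose a finite set $J\subseteq\operatorname{supp}w$ such that $(v_n)_{n\in J}$ is a basis of $\operatorname{span}\{v_n:w_n>0\}$. For $M\ge N$ with $J\subseteq\{1,\dots,M\}$, write
$$\sum_{n>M}w_nv_n=\sum_{n\in J}c_nv_n,$$
and put $c_n=0$ for $n\notin J$. The left side tends to zero as $M\to\infty$. So for large $M$ we have $|c_n|\le w_n/2$ for all $n$. Taking $u_n=(w_n+c_n)/2$ for $n\le M$ and $u_n=0$ otherwise proves the claim.

Start from $\lambda$ and apply the claim with $N=1,2,\dots$, each time replacing $w$ by $w-u$. The remainders tend to zero coordinatewise. Thus $\lambda=\sum_Nu^{(N)}$, with each $u^{(N)}$ balanced and finitely supported. Normalizing the nonzero operators $\sum_nu_n^{(N)}e_ne_n^*$ gives the decomposition. ∎

It therefore suffices to decompose states $\rho$ of finite rank $d$. Every component of such a state is supported in its range, which we identify with $\mathbb C^d$. This range lies in the form domain of each $H_k$, so we may regard the $H_k$ as positive semidefinite matrices.

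The states on $\mathbb C^d$ satisfying (1) form a compact set $S_\epsilon$. The required decomposition exists exactly when $\rho\in\operatorname{conv}S_\epsilon$. By Carathéodory's theorem $d^2$ components suffice, so by compactness this condition is closed in $\epsilon$. The same holds for the one-sided problem. Hence both minima exist, finiteness being supplied by Proposition 4.

If $E_k=0$, then $H_k=0$ on $\mathbb C^d$. That constraint is vacuous, and we replace $H_k$ by $I$. We can then define density matrices
$$A_0=\rho,\qquad A_k=\rho^{1/2}H_k\rho^{1/2}/E_k\quad(1\le k\le\ell). \tag{3}$$

**Lemma 2.** Suppose that for every $d$, all $d\times d$ density matrices $A_0,\dots,A_\ell$, and every Hermitian $B$, there is $Y\ge0$ with
$$\operatorname{rank}Y\le r,\quad \operatorname{Tr}A_0Y=1,\quad\operatorname{Tr}BY\ge\operatorname{Tr}B,\quad\max_{1\le k\le \ell}|\operatorname{Tr}A_kY-1|\le\epsilon. \tag{4}$$
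Then $\varepsilon(\ell,r)\le\epsilon$.

*Proof.* Given a Hermitian $W$, use (3) and $B=\rho^{1/2}W\rho^{1/2}$. Then $\sigma=\rho^{1/2}Y\rho^{1/2}$ lies in $S_\epsilon$, and $\operatorname{Tr}W\sigma\ge\operatorname{Tr}W\rho$. So no linear functional strictly separates $\rho$ from the compact set $\operatorname{conv}S_\epsilon$. ∎

*Proof of Theorem A.* (1) By Lemma 1 we may work on $\mathbb C^d$. The states with the given expected values form a compact convex set, so $\rho$ is a finite convex combination of its extreme points.

Let $\sigma$ belong to this set and have rank $s$ with $s^2>\ell+1$. There is a nonzero Hermitian $X$, supported in the range of $\sigma$, with $\operatorname{Tr}X=0$ and $\operatorname{Tr}H_kX=0$ for all $k$. Then $\sigma\pm tX$ belongs to the set for small $t$, so $\sigma$ is not extreme.

(2) In the $k$-th factor, choose a two-dimensional subspace of the form domain on which the form of $H_k$ is not scalar. Diagonalize the form there, with orthonormal eigenvectors $f_k,f_k'$ and eigenvalues $a_k\ne b_k$.

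Let $w_0=f_1\otimes\dots\otimes f_\ell$, and obtain $w_k$ by replacing $f_k$ with $f'_k$. On the span of these orthonormal vectors, the form of $H_k$ is $a_kI+(b_k-a_k)w_kw_k^*$.

Since $q^2\le\ell+1$, there are $v_0,\dots,v_\ell\in\mathbb C^q$ such that the matrices $v_kv_k^*$ span the Hermitian matrices. After multiplying all $v_k$ by $(\sum_j v_jv_j^*)^{-1/2}$, we may assume $\sum v_kv_k^*=I$. Then $V\psi=\sum_k(v_k^*\psi)w_k$ is an isometry. For every state $\tau$ on $\mathbb C^q$,
$$\operatorname{Tr}H_kV\tau V^*=a_k+(b_k-a_k)\,v_k^*\tau v_k .$$
These $\ell$ numbers, together with $\operatorname{Tr}\tau=1$, determine $\tau$. Hence $VV^*/q$ has the stated property. It admits no nontrivial decomposition with the same expected values, countable or continuous.

For the last assertion, note that if all components satisfy $\operatorname{Tr}H_k\sigma_j\le E_k$, then averaging forces equality for each of them. ∎

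**Remark 3.** Every matrix instance can be realized by marginal energies. Choose $c>0$ with $H_0:=cI-\sum_{k\ge1}H_k\ge0$. In $(\mathbb C^2)^{\otimes\ell}$, let $w_0=|0\cdots0\rangle$ and let $w_k$ have a single $1$ in position $k$. The isometry
$$V\psi=c^{-1/2}\sum_{k=0}^\ell H_k^{1/2}\psi\otimes w_k$$
compresses the operator $c|1\rangle\langle1|$ on the $k$-th qubit to $H_k$. Assign the factor $\mathbb C^d$ to the first party. The decompositions of $V\rho V^*$ then correspond exactly to those of $\rho$.

## 3. The upper bound in Theorem B

### 3.1. Random phases

The following bound suffices when $r$ is small compared with $\ell$. Its proof combines the random rounding of [8] with a fourth-moment argument as in [14].

**Proposition 4.** For all $\ell,r\ge1$ we have $r\phi(\varepsilon(\ell,r))\le\log(650\ell)$.

*Proof.* We verify (4) for the $\epsilon>0$ with $r\phi(\epsilon)=\log(650\ell)$. Work in a basis in which $A_0$ is diagonal. Let $z$ have independent coordinates uniform on $\{(\pm1\pm i)/\sqrt2\}$. For independent copies $z_1,\dots,z_r$, put $Y=r^{-1}\sum_j z_jz_j^*$. Then $\operatorname{Tr}A_0Y=1$ and $\mathbb EY=I$.

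Let $A$ be a density matrix and $W=z^*Az$. We claim that
$$\mathbb Ee^{\lambda W}\le(1-\lambda)^{-1}\qquad(0\le\lambda<1). \tag{5}$$
By convexity we may assume $A=aa^*$ with $\|a\|=1$. The inequality $\cosh x\le e^{x^2/2}$ gives $\mathbb Ee^{2\operatorname{Re}b^*z}\le e^{\|b\|^2}$ for all $b$. If $g$ is an independent standard complex Gaussian, then
$$\mathbb Ee^{\lambda|a^*z|^2}=\mathbb E\,e^{2\sqrt\lambda\operatorname{Re}(\bar g\,a^*z)}\le\mathbb Ee^{\lambda|g|^2}=(1-\lambda)^{-1}.$$
This proves (5). Markov's inequality with $\lambda=\epsilon/(1+\epsilon)$ now gives
$$\mathbb P(\operatorname{Tr}AY>1+\epsilon)\le e^{-r\phi(\epsilon)}.$$

Expanding (5) at $\lambda=0$ gives $\mathbb EW^2\le2$. Thus $U=1-W$ satisfies $U\le1$, $\mathbb EU=0$ and $\mathbb EU^2\le1$. For $\lambda\ge0$, let $P$ be the quadratic polynomial tangent to $e^{\lambda u}$ at $u=-1$ and equal to it at $u=1$. By the Hermite interpolation formula, its leading coefficient is nonnegative and $e^{\lambda u}\le P(u)$ for $u\le1$. Hence
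$$\mathbb Ee^{\lambda U}\le\tfrac12\big(P(1)+P(-1)\big)=\cosh\lambda\le e^{\lambda^2/2}.$$
It follows that $\mathbb P(\operatorname{Tr}AY<1-\epsilon)\le e^{-r\epsilon^2/2}\le e^{-r\phi(\epsilon)}$. The last condition in (4) therefore fails with probability at most $2\ell e^{-r\phi(\epsilon)}=1/325$.

Finally, $Q=\operatorname{Tr}B(Y-I)$ is a centered polynomial of degree at most two in independent signs. By (F1), Hölder's inequality and Cauchy–Schwarz,
$$\|Q\|_2/9\le\mathbb E|Q|=2\,\mathbb EQ_+\le2\|Q\|_2\,\mathbb P(Q\ge0)^{1/2}.$$
So $\mathbb P(Q\ge0)\ge1/324$, which also holds if $Q\equiv0$. Thus (4) holds with positive probability. ∎

### 3.2. Coarse rank reduction

We need a version of Jain's bound (2) that also preserves two linear functionals exactly. We use the iteration scheme of [9], with the random walk replaced by a maximization. The potential is in the spirit of deterministic discrepancy arguments [15].

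For a point $x$ of a convex set $K$, let
$$V_K(x)=\{v: x\pm tv\in K\text{ for some }t>0\}.$$
This is a linear space, namely the direction space of the face generated by $x$.

**Lemma 5.** Let $K$ be a compact convex subset of a Euclidean space, with $0\in K$ and $\|x\|\le b$ on $K$, where $b>0$. Let $a_1,\dots,a_\ell$ have norm at most one, and let $m>0$. Then some $x\in K$ satisfies $\dim V_K(x)\le2m$ and
$$\max_k|\langle a_k,x\rangle|\le\delta:=b\sqrt{2\log(2+2\ell/m)/m}.$$

*Proof.* Put $\eta=m\delta/b^2$ and
$$\Psi(x)=\log\Big(\frac1\ell\sum_k\cosh(\eta\langle a_k,x\rangle)\Big),\qquad\Phi(x)=\frac{\eta^2}{2m}\|x\|^2-\Psi(x).$$
Let $x$ maximize $\Phi$ on $K'=\{y\in K:\max_k|\langle a_k,y\rangle|\le\delta\}$, and let $J=\{k:|\langle a_k,x\rangle|=\delta\}$. Since $\Phi(x)\ge\Phi(0)=0$,
$$\frac{|J|}{2\ell}e^{\eta\delta}\le e^{\eta^2b^2/(2m)}.$$
Hence $|J|\le2\ell e^{-m\delta^2/(2b^2)}\le m$.

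Let $V$ be the subspace of $V_K(x)$ orthogonal to all $a_k$ with $k\in J$. For $v\in V$, the points $x\pm tv$ lie in $K'$ for small $t$. So the Hessian of $\Phi$ at $x$ is negative semidefinite on $V$.

Differentiation gives $\nabla^2\Psi\le\eta^2\sum_k\pi_ka_ka_k^{\mathsf T}$, where $\pi$ is the probability vector proportional to $(\cosh(\eta\langle a_k,x\rangle))_k$. Taking traces on $V$ gives $(\eta^2/m)\dim V\le\eta^2$. Thus $\dim V_K(x)\le\dim V+|J|\le2m$. ∎

**Lemma 6.** Let $Z,A_1,\dots,A_\ell$ be positive semidefinite matrices, and let $B_1,B_2$ be Hermitian. Suppose that $s$ is a positive integer with
$$u:=43\sqrt{\log(2+32\ell/s^2)/s}\le1.$$
Then there is $Z'\ge0$ of rank at most $s$ such that
$$\operatorname{Tr}B_iZ'=\operatorname{Tr}B_iZ\quad(i=1,2),\qquad|\operatorname{Tr}A_k(Z'-Z)|\le2u\operatorname{Tr}A_kZ\quad(1\le k\le\ell).$$

*Proof.* The hypothesis forces $s\ge4$. Suppose $d=\operatorname{rank}Z>s$. In the space of Hermitian operators on the range of $Z$, apply Lemma 5 to
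$$K=\{X:-I\le X\le I,\ \operatorname{Tr}(Z^{1/2}B_iZ^{1/2}X)=0\ \ (i=1,2)\}.$$
Take $b=\sqrt d$, $m=d^2/16$ and $a_k=Z^{1/2}A_kZ^{1/2}/\operatorname{Tr}A_kZ$, with $a_k=0$ if the denominator vanishes.

If the resulting $X$ has $h$ eigenvalues in $(-1,1)$, then $h^2-2\le\dim V_K(X)\le d^2/8$. So $h\le d/2$. Replacing $X$ by $-X$ if necessary, we may assume that at least $d/4$ eigenvalues equal $-1$.

The matrix $Z^{1/2}(I+X)Z^{1/2}$ is then positive semidefinite of rank at most $3d/4$. It has the same traces against $B_1,B_2$ as $Z$. Its trace against each $A_k$ differs from that of $Z$ by a relative amount at most
$$\sqrt{32\log(2+32\ell/d^2)/d}.$$

Repeat until the rank is at most $s$. The relative errors sum to at most
$$\sqrt{32\log(2+32\ell/s^2)/s}\ \sum_{j\ge0}(3/4)^{j/2}\le u.$$
The total relative error is therefore at most $e^u-1\le2u$. ∎

### 3.3. A walk on the factor

The idea of freezing a constraint when it reaches a barrier is due to Lovett and Meka [16]. Here the constraints are quadratic in the moving point, and we keep track of the resulting loss of covariance.

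**Lemma 7.** Let $A_1,\dots,A_\ell$ be $d\times d$ density matrices, let $B_1,B_2$ be Hermitian, let $n\ge1$ be an integer, and let $t>0$. There are $G\in\mathbb C^{d\times n}$ and a matrix $0\le Z\le I$ such that
$$\operatorname{Tr}Z\le\frac{1+2\ell\exp\big(-nt^2/(2+6t)\big)}{n}, \tag{6}$$
and $X=GG^*+Z-I$ satisfies $\operatorname{Tr}B_1X=\operatorname{Tr}B_2X=0$ and $\max_k|\operatorname{Tr}A_kX|\le t$.

*Proof.* Regard $\mathbb C^{d\times n}$ as a real Euclidean space with the Frobenius norm. Fix $0<\alpha\le t/4$ and a large integer $N$. Let $\Xi_0,\dots,\Xi_{N-1}$ be independent matrices whose real coordinates are independent centered Gaussians of variance $1/(2nN)$. Thus $\mathbb E\,\Xi_j\Xi_j^*=I/N$. Write $\mathbb E_j$ for the conditional expectation given $\Xi_0,\dots,\Xi_{j-1}$.

*The walk.* Start with $G_0=0$ and $M_0=0$. Call $k$ *frozen* at time $j$ if $|\operatorname{Tr}A_kM_j|\ge t$. Let $\Delta_j$ be the orthogonal projection of $\Xi_j$ onto the real subspace of all $\Delta$ satisfying
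$$\operatorname{Tr}W(G_j\Delta^*+\Delta G_j^*)=0\quad\text{for }W\in\{B_1,B_2\}\cup\{A_k:k\text{ frozen at time }j\}.$$
Put
$$G_{j+1}=G_j+\Delta_j,\qquad M_{j+1}=M_j+G_j\Delta_j^*+\Delta_jG_j^*.$$
Then $\operatorname{Tr}B_iM_j=0$ for all $j$, and $\operatorname{Tr}A_kM_j$ stays constant once $k$ is frozen. Let $f$ be the number of indices frozen at time $N$.

*The remainder.* We have
$$G_jG_j^*=M_j+D_j+R_j, \tag{7}$$
where
$$D_j=\sum_{i<j}\mathbb E_i\Delta_i\Delta_i^*,\qquad R_j=\sum_{i<j}\big(\Delta_i\Delta_i^*-\mathbb E_i\Delta_i\Delta_i^*\big).$$
Given the past, $\Delta_i$ and $\Xi_i-\Delta_i$ are independent and centered. Hence
$$I/N-\mathbb E_i\Delta_i\Delta_i^*=\mathbb E_i(\Xi_i-\Delta_i)(\Xi_i-\Delta_i)^*\ge0.$$
The trace of this matrix is the codimension of the chosen subspace divided by $2nN$. Therefore $0\le D_j\le(j/N)I$, and $Z:=I-D_N$ satisfies
$$0\le Z\le I,\qquad\operatorname{Tr}Z\le(2+f)/(2n). \tag{8}$$

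*A good event.* Let $\Omega$ be the event that, for all $j$,
$$\|G_j\|_F\le2\sqrt d,\qquad\|\Xi_j\|_F\le\alpha/(4\sqrt d),\qquad\|R_j\|_F\le\alpha.$$
Both $G_j$ and $R_j$ are martingales. Since $\mathbb E\|G_N\|_F^2\le d$, Doob's inequality shows that the first condition fails with probability at most $1/4$.

With all other parameters fixed, $\mathbb E\|\Xi_j\|_F^4=O(N^{-2})$, and hence $\mathbb E\|R_N\|_F^2=O(N^{-1})$. A union bound and Doob's inequality show that the other two conditions fail with probability $O(N^{-1})$. Fix $N$ so large that $\mathbb P(\Omega)\ge1/2$.

On $\Omega$ we have $\|M_{j+1}-M_j\|_F\le\alpha$. Thus $|\operatorname{Tr}A_kM_j|\le t+\alpha$ for all $j,k$. By (7), on $\Omega$,
$$\|A_kG_j\|_F^2\le\operatorname{Tr}A_kG_jG_j^*\le j/N+t+2\alpha. \tag{9}$$

*Few indices freeze.* Fix $k$. The increment of $\operatorname{Tr}A_kM_j$ is $2\operatorname{Re}\operatorname{Tr}((A_kG_j)^*\Delta_j)$. Given the past, it is a centered Gaussian of variance $\nu_j\le2\|A_kG_j\|_F^2/(nN)$. By (9), on $\Omega$,
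$$\sum_{j<N}\nu_j\le\frac{1+2t+4\alpha}{n}\le\nu:=\frac{1+3t}{n}.$$
Successive conditioning gives, for every real $\eta$,
$$\mathbb E\exp\Big(\eta\operatorname{Tr}A_kM_N-\frac{\eta^2}2\sum_{j<N}\nu_j\Big)=1.$$
Markov's inequality with $\eta=\pm t/\nu$ yields
$$\mathbb P\big(\Omega\cap\{k\text{ is frozen at time }N\}\big)\le2e^{-t^2/(2\nu)}.$$
Summing over $k$, we find an outcome in $\Omega$ with $f\le4\ell e^{-t^2/(2\nu)}$. For this outcome, (8) gives (6).

*Passing to the limit.* For this outcome take $G=G_N$. By (7), $X=M_N+R_N$, so
$$|\operatorname{Tr}A_kX|\le t+2\alpha,\qquad|\operatorname{Tr}B_iX|\le\alpha\|B_i\|_F.$$
The pairs $(G,Z)$ lie in a compact set independent of $\alpha$. A limit point as $\alpha\to0$ proves the lemma. ∎

### 3.4. Proof of the upper bound

Let $L_0$ be a sufficiently large absolute constant. We verify (4) with $B_1=A_0$ and $B_2=B$, and use $\phi(x)\le x^2/2$ for $x\ge0$.

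**Case 1: $L\le L_0$.** If $r$ exceeds a suitable absolute constant, Lemma 6 applies with $Z=I$ and $s=r$. It gives (4) with $\epsilon=2u$, and $r\phi(2u)\le2ru^2=O(1)$. For the remaining $r$, the number $\ell$ is bounded and Proposition 4 suffices.

**Case 2: $L>L_0$ and $r<L^4$.** Proposition 4 gives
$$r\phi(\varepsilon(\ell,r))\le L+2\log r+\log650\le L+8\log L+7.$$

**Case 3: $L>L_0$ and $r\ge L^4$.** Put
$$s=\lfloor r/L\rfloor,\qquad n=r-2s,\qquad t=\sqrt{2(L+5\log L)/r}.$$
Then $s\ge r/(2L)$, $n\ge(1-2/L)r$ and $t\le1/L$. Consequently
$$\frac{nt^2}{2+6t}\ge(L+5\log L)\frac{1-2/L}{1+3/L}\ge L+4\log L.$$
Since $\ell=r^2e^L$, Lemma 7 provides $G$ and $Z$ with
$$\operatorname{Tr}Z\le(1+2r^2L^{-4})/n\le6rL^{-4}.$$

Write $Z=Z_1+Z_2$, where $Z_1$ is the spectral part with eigenvalues greater than $L^{-2}$. Then
$$\operatorname{rank}Z_1\le6rL^{-2}\le s,\qquad\operatorname{Tr}A_kZ_2\le L^{-2}.$$
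Apply Lemma 6 to $Z_2$. This is allowed because $\log(2+32\ell/s^2)\le2L$, so that $u\le86L/\sqrt r\le1$. Let $Z_2'$ be the resulting matrix, and put
$$Y=GG^*+Z_1+Z_2'.$$
This matrix has rank at most $n+2s=r$. It satisfies (4) with
$$\epsilon=t+2uL^{-2}\le\frac{\sqrt{2(L+5\log L)}+172/L}{\sqrt r}.$$
Therefore $r\phi(\epsilon)\le r\epsilon^2/2\le L+5\log L+1$. Lemma 2 completes the proof. ∎

## 4. The lower bound in Theorem B, and Corollary D

The lower bound is trivial for bounded $L$, so assume that $L$ is large. Put $\Lambda=\lceil L^2\rceil$ and $d=2\Lambda r$. Let $g$ be a standard Gaussian vector in $\mathbb R^d$, and let $u=g/\|g\|$.

**Step 1: the distribution of a low-rank quadratic form.** Let $Y$ be a real positive semidefinite $d\times d$ matrix of trace one and rank at most $2r$. To study the distribution of $u^{\mathsf T}Yu$, we may assume $Y=\operatorname{diag}(\lambda_1,\dots,\lambda_{2r},0,\dots,0)$.

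Write $(g_{2i-1},g_{2i})=\sqrt{2\xi_i}\,(\cos\theta_i,\sin\theta_i)$. The $\xi_i$ are standard exponential variables, the $\theta_i$ are uniform, and all are independent. Put $S=\sum_{i\le r}\xi_i$ and $T=\sum_{i>r}\xi_i$. Then
$$d\,u^{\mathsf T}Yu=\Theta\,\frac{\Lambda S}{S+T}, \tag{10}$$
where
$$\Theta=r\sum_{i\le r}\frac{\xi_i}S(\lambda_{2i-1}+\lambda_{2i})+r\sum_{i\le r}\frac{\xi_i}S(\lambda_{2i-1}-\lambda_{2i})\cos2\theta_i.$$

The vector $(\xi_i/S)_{i\le r}$ is uniform on the simplex and independent of $S$. So $\Theta,S,T$ are independent. The first term of $\Theta$ has mean one, and the second is symmetric given the $\xi_i$. By (F2),
$$\mathbb P(\Theta\ge1)\ge\frac1{2e},\qquad\mathbb P\big(T\le(\Lambda-1)r\big)\ge\frac1e. \tag{11}$$
The same bounds hold with the inequalities inside the probabilities reversed.

**Step 2: the Gamma tail.** Since $r!\le e\,r^{r+1/2}e^{-r}$, the density of $S/r-1$ at $x>-1$ is
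$$\frac{r^re^{-r}}{\Gamma(r)}\,\frac{e^{-r\phi(x)}}{1+x}\ \ge\ \frac{\sqrt r}e\,\frac{e^{-r\phi(x)}}{1+x}. \tag{12}$$
For $x\ge0$ we have $\phi(x)\ge x^2/(2+2x)$. Hence $r\phi(x)\le L$ implies $\sqrt r\,x\le3L$.

Define $t>0$ by $r\phi(t)=L-7\log L$. Substitute $y=r\phi(x)$ in (12), so that $dy=rx\,dx/(1+x)$. This gives
$$\mathbb P\big(S\ge r(1+t)\big)\ge\frac1{3eL}\int_{r\phi(t)}^{r\phi(t)+1}e^{-y}\,dy\ge\frac{L^6e^{-L}}{3e^2}.$$
Define $\epsilon>0$ by $1+\epsilon=\Lambda(1+t)/(\Lambda+t)$. By (10) and (11),
$$\mathbb P\big(d\,u^{\mathsf T}Yu\ge1+\epsilon\big)\ge p:=\frac{L^6e^{-L}}{6e^4}. \tag{13}$$

We have $0\le t-\epsilon\le t(1+t)/\Lambda$ and $\phi'(t)=t/(1+t)$. Convexity of $\phi$ therefore gives
$$r\phi(\epsilon)\ge r\phi(t)-rt^2/\Lambda\ge L-7\log L-9. \tag{14}$$

**Step 3: a net.** Apply (F3) to the distribution of $uu^{\mathsf T}$ in the space of real symmetric matrices. The net has size
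$$O\big(d^2p^{-1}\log(1/p)\big)=O\big(L^4r^2\cdot e^LL^{-6}\cdot L\big)=O(\ell/L).$$
So there are unit vectors $u_1,\dots,u_\ell$, with repetitions allowed, such that every closed half-space of measure at least $p$ contains some $u_ku_k^{\mathsf T}$. By (13), every $Y$ as in Step 1 satisfies
$$\max_k d\,u_k^{\mathsf T}Yu_k\ge1+\epsilon. \tag{15}$$

On $\mathbb C^d$, take $\rho=I/d$ and $H_k=d\,u_ku_k^{\mathsf T}$, so that $E_k=1$. If $\sigma$ is a state of rank at most $r$, then $Y=(\sigma+\bar\sigma)/2$ is as in Step 1, and $\operatorname{Tr}H_k\sigma=d\,u_k^{\mathsf T}Yu_k$. By (15), $\varepsilon^+(\ell,r)\ge\epsilon$. Together with (14), this completes the proof of Theorem B. ∎

*Proof of Corollary D.* Given unit vectors $u_k\in\mathbb R^d$, take $\rho=I/d$ and $H_k=d\,u_ku_k^{\mathsf T}$. Let $\sigma$ be any component of a decomposition (1) with $r=\lfloor m/2\rfloor$. The real matrix $d(\sigma+\bar\sigma)/2$ has rank at most $m$, so it equals $F^{\mathsf T}F$ for some $F:\mathbb R^d\to\mathbb R^m$. Thus $\delta(\ell,m)\le\varepsilon(\ell,\lfloor m/2\rfloor)$, and Theorem B gives the upper bound.

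For the lower bound, take $r=\lceil m/2\rceil$ and the vectors from Step 3. Here $L=\log(\ell/m^2)+O(1)\to\infty$ and $L/r\to0$. Fix $0<\kappa<1$ and put $t'=\sqrt{2\kappa L/r}$. Integrating (12) over $[-t'-r^{-1/2},-t']$ gives
$$\mathbb P\big(S\le r(1-t')\big)\ge e^{-(\kappa+o(1))L}.$$
Combine this with (10) and the reversed form of (11). Eventually, for every $Y$ as in Step 1, the inequality
$$d\,u^{\mathsf T}Yu\le\frac{\Lambda(1-t')}{\Lambda-t'}=:1-\epsilon'$$
holds with probability at least $p$. It therefore holds for some $u_k$. Note that $\epsilon'\sim t'$, and eventually $\epsilon'\le\epsilon$ by (14).

Suppose $F$ has error $\delta<1$ on these vectors. Apply the last inequality and (15) to $Y=F^{\mathsf T}F/\operatorname{Tr}F^{\mathsf T}F$. We get
$$\frac{1+\delta}{1-\delta}\ge\frac{1+\epsilon'}{1-\epsilon'},$$
so $\delta\ge\epsilon'$. Letting $\kappa\uparrow1$ finishes the proof. ∎

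## 5. Proof of Theorem C

We use a classical inequality between the inradius and circumradius of a polygon. For triangles it is Euler's inequality.

**Lemma 8.** Let $\ell\ge3$, let $a_1,\dots,a_\ell$ lie in the closed unit disc of $\mathbb R^2$, and let $w\in\mathbb R^2$. Then
$$c':=\min_{|x|=1}\max_k\,(a_k-w)\cdot x\le\cos(\pi/\ell).$$

*Proof.* We may assume $c'>0$. The convex hull of the $a_k$ is then a polygon with nonempty interior. Each vertex $a_k$ attains the maximum for $x$ in an arc $I_k$ of length $2\alpha_k<\pi$. Put $\alpha_k=0$ for non-vertices and repetitions, so that $\sum_k\alpha_k=\pi$.

If $I_k$ has midpoint $m_k$ and endpoints $x_k^\pm$, integration with respect to arc length gives
$$\int_{I_k}x=2\sin\alpha_k\;m_k=\tan\alpha_k\;(x_k^++x_k^-).$$
Since $w\cdot x$ integrates to zero over the circle,
$$2c'\sum_k\tan\alpha_k\le\sum_k\int_{I_k}(a_k-w)\cdot x=\sum_k\int_{I_k}a_k\cdot x\le2\sum_k\sin\alpha_k.$$
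Jensen's inequality on both sides gives $c'\tan(\pi/\ell)\le\sin(\pi/\ell)$. ∎

The case $\ell=2$ of Theorem C follows from Theorem A. Let $3\le\ell\le7$ and $c=\cos(\pi/\ell)$.

Consider a state $\rho$ of rank two. Write the matrices in (3) as $A_k=(I+a_k\cdot\tau)/2$, where $\tau$ is the vector of Pauli matrices. Then $|a_k|\le1$ and $|a_0|<1$. The pure states on the range of $\rho$ are exactly
$$\sigma_x=\frac{\rho^{1/2}(I+x\cdot\tau)\rho^{1/2}}{1+a_0\cdot x},\qquad x\in\mathbb R^3,\ |x|=1.$$
They satisfy
$$\frac{\operatorname{Tr}H_k\sigma_x}{E_k}=\frac{1+a_k\cdot x}{1+a_0\cdot x}. \tag{16}$$

**Upper bound.** Since $\lfloor\sqrt{\ell+1}\rfloor=2$, Theorem A reduces the problem to states of rank two. Let $W$ be Hermitian with $\operatorname{Tr}W\rho=0$. Then $\rho^{1/2}W\rho^{1/2}=b\cdot\tau$ for some $b\in\mathbb R^3$.

Project $a_1,\dots,a_\ell$ and $w=(1+c)a_0$ onto a plane through the origin orthogonal to $b$. Lemma 8 gives a unit vector $x$ in this plane with
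$$1+a_k\cdot x\le(1+c)(1+a_0\cdot x)\qquad\text{for all }k.$$
Thus $\operatorname{Tr}W\sigma_x=0$ and $\operatorname{Tr}H_k\sigma_x\le(1+c)E_k$ for all $k$. By separation, $\rho$ lies in the convex hull of the compact set of pure states satisfying these bounds. Hence $\varepsilon^+(\ell,1)\le c$.

**Lower bound.** Choose
$$a_0=\Big(0,0,-\frac c{1+c}\Big),\qquad a_k=\Big(\cos\frac{2\pi k}\ell,\ \sin\frac{2\pi k}\ell,\ 0\Big).$$
These data are realized by $\rho=A_0$ and $H_k=\rho^{-1/2}A_k\rho^{-1/2}$.

If $\rho=\sum_jp_j\sigma_{x^{(j)}}$, then $\sum_jp_jx^{(j)}/(1+a_0\cdot x^{(j)})=0$. So some component $\sigma_x$ has $x_3\ge0$. For this component,
$$\max_{1\le k\le\ell}(1+a_k\cdot x)\ge1+c\sqrt{1-x_3^2}\ge1+c(1-x_3)=(1+c)(1+a_0\cdot x).$$
By (16), $\varepsilon^+(\ell,1)\ge c$. ∎
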